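\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{question}{Question}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\fA}{\mathfrak A}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Partial factorization, category and reflexivity]{Partial factorization, Baire category and reflexivity of operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 47L35, 47L30; Secondary 47A15}
\keywords{partial factorization, transitive algebra, nest algebra, reflexivity, Baire category}

\begin{abstract}
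Let $\HH$ be a separable infinite dimensional Hilbert space. Jia and Ji recently proved that a weakly closed subalgebra of $\BH$ with the left or the right partial factorization property is a nest algebra, which settled a question of Bhat and Kumar. We give a short proof that also covers $\sigma$-weakly closed algebras. Baire's theorem shows directly that such an algebra contains many compact operators. Lomonosov's lemma and a computation with two projections then supply rank one operators that span the nest algebra.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\HH$ is a separable infinite dimensional complex Hilbert space and $\BH$ is the algebra of bounded operators on it. An algebra of operators is transitive if it has no nontrivial closed invariant subspace. The transitive algebra problem asks whether $\BH$ is the only weakly closed unital transitive algebra (cf.\ \cite{rad}). A negative answer has been announced in \cite{oai}, but the answer is positive under various extra hypotheses, such as the presence of a nonzero compact operator \cite{lom}.

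Factorization is another natural hypothesis. Larson \cite{lar} showed that the algebra of a complete nest has the factorization property exactly when the nest is countable. Ji and Sun \cite{js} proved that the left and right partial factorization properties correspond to atomic and countable nests, respectively. Bhat and Kumar \cite{bha} showed that the invariant subspaces of any algebra with factorization in $\BH$ form a nest, and they asked the following.

\begin{question}[{\cite[Question 6.3]{bha}}]\label{q}
Does the factorization property force a weakly closed subalgebra of $\BH$ to be reflexive? Does it force a weakly closed transitive subalgebra to be all of $\BH$?
\end{question}

Jia and Ji \cite[Theorems 2.1 and 3.1]{jj} answered both parts affirmatively, assuming only left or right partial factorization. They prove a relative form of Lomonosov's essential norm inequality, pass through a GNS representation to an unbounded graph transformation, and perturb its modulus by the Weyl--von Neumann theorem. A separate argument treats the off-diagonal part of the algebra.

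The proof given here needs none of these steps. Its new ingredient is a category argument (Lemma \ref{baire}). It yields two invertible operators, one essentially $I$ and the other essentially $\frac12I$, whose factors act almost identically on prescribed vectors. Multiplying these factors leads to compact operators in the algebra. This settles the transitive case at once, and in general it produces a rank one idempotent for each atom of the lattice. The proof in \cite{jj} also quotes from earlier papers that the lattice is a nest and that this nest is atomic. We reprove both facts (Lemmas \ref{nest} and \ref{atomic}), and a reader who grants them may skip those proofs.

Besides standard Hilbert space theory and Baire's theorem, the proof of the main result, Theorem \ref{main}, uses two classical results.
\begin{itemize}
\item \emph{Burnside's theorem.} A transitive unital algebra on a finite dimensional complex space contains every operator.
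\item \emph{Lomonosov's lemma} (\cite{lom}; see \cite[\S VI.4]{con}). If $\mathfrak B$ is a transitive unital algebra on a Hilbert space, not necessarily closed, and $K\ne0$ is compact, then $1$ is an eigenvalue of $BK$ for some $B\in\mathfrak B$.
\end{itemize}

We now fix notation. A closed subspace is identified with its projection, and $[\mathcal X]$ is the closed span of a set $\mathcal X$ of vectors. For an invertible $S$ and a projection $N$, we write $[SN]$ for the projection onto $SN\HH$. The essential norm is $\|\cdot\|_e$, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle x$. Operators act coordinatewise on $\HH^n$. The lattice of invariant projections of $\fA$ is $\Lat\fA$, and $\Alg\NN$ is the algebra of all operators leaving each member of $\NN$ invariant.

\begin{definition}[\cite{pit}]
A unital subalgebra $\fA$ of $\BH$ has the left (resp.\ right) partial factorization property if to each invertible $S\in\BH$ there corresponds an isometry (resp.\ a co-isometry) $U$ with $U^*S\in\fA$ and $S^{-1}U\in\fA$. It has the factorization property if $U$ can always be taken unitary.
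\end{definition}

\section{Compact operators and transitive algebras with partial factorization}

This section deals with the second part of Question \ref{q}. In all the lemmas of the paper, $\fA$ is a $\sigma$-weakly closed unital subalgebra of $\BH$ with the left or the right partial factorization property. We speak of the left case and the right case. Note that an algebra closed in the weak operator topology is $\sigma$-weakly closed.

Put $\Omega=\{S\in\BH:\|S-I\|\le\frac23\}$. Every $S\in\Omega$ is invertible, with $\|S^{\pm1}\|\le3$. For $\xi,\eta\in\HH^n$ and $\varepsilon>0$, let $\Omega_\varepsilon(\xi,\eta)$ be the set of those $S\in\Omega$ for which some contraction $U$ satisfies
\begin{equation}\label{good}
A=S^{-1}U\in\fA,\quad B=U^*S\in\fA,\quad \|A\xi-\eta\|\le\varepsilon,\quad \|B\eta-\xi\|\le\varepsilon .
\end{equation}
Here $\|A\|,\|B\|\le3$.

\begin{lemma}\label{baire}
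Let $v\in\HH^n$ and $\varepsilon>0$. There are $\xi,\eta\in\HH^n$, with $\xi=v$ in the left case and $\eta=v$ in the right case, and $S_0\in\Omega_\varepsilon(\xi,\eta)$, with $S_0-I$ of finite rank, such that the following holds. If $Z_1,Z_2,\dots$ are projections tending strongly to $0$, then
\[
S_k=(I-\tfrac12Z_k)S_0\in\Omega_\varepsilon(\xi,\eta)\qquad\text{for all large }k.
\]
\end{lemma}

\begin{proof}
Give $\Omega$ the strong$^*$ topology. It is completely metrizable, and inversion is continuous on it. Each $\Omega_\varepsilon(\xi,\eta)$ is closed. Indeed, let $T_j\to S$, where $T_j$ satisfies \eqref{good} with a contraction $U_j$. Along a subsequence, $U_j\to U$ weakly. Then the bounded sequences $T_j^{-1}U_j$ and $U_j^*T_j$ converge weakly to $S^{-1}U$ and $U^*S$, and \eqref{good} passes to the limit.

Let $D$ be a countable dense subset of $\HH^n$. Given $S\in\Omega$, take the isometry or co-isometry $U$ provided by the hypothesis, and put $A=S^{-1}U$ and $B=U^*S$. In the left case $BA=I$, so $S\in\Omega_\varepsilon(v,\eta)$ for any $\eta\in D$ with $\|Av-\eta\|\le\varepsilon/3$. In the right case $AB=I$, so $S\in\Omega_\varepsilon(\xi,v)$ for any $\xi\in D$ with $\|Bv-\xi\|\le\varepsilon/3$. By Baire's theorem, one of these countably many closed sets contains a nonempty open subset $\mathcal O$ of $\Omega$.

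The operators $I+K$, with $K$ of finite rank and $\|K\|<\frac23$, are dense in $\Omega$. Choose such an $S_0=I+K$ in $\mathcal O$, and a finite rank projection $F$ with $K=FKF$. Since $\|Z_kF\|\to0$,
\[
\|S_k-I\|=\|K-\tfrac12F^\perp Z_kF^\perp\|+o(1)\le\max\{\|K\|,\tfrac12\}+o(1).
\]
Thus $S_k\in\Omega$ for large $k$. As $S_k\to S_0$ in the strong$^*$ topology, eventually $S_k\in\mathcal O$.
\end{proof}

When applying this lemma, we write $U_k,A_k,B_k$ for operators satisfying \eqref{good} with $S=S_k$, where $k=0$ or $k$ is large.

\begin{lemma}\label{compact}
For every $x\in\HH$ and $\delta>0$, there is a compact $K\in\fA$ with $\|Kx-x\|\le\delta$.
\end{lemma}

\begin{proof}
We first show that $I$ is in the strong closure of
\[
\mathcal C=\{C\in\fA:\|C\|\le9,\ \|C\|_e\le\tfrac12\}.
\]
Given $v\in\HH^n$ and $\varepsilon>0$, apply Lemma \ref{baire} with projections $Z_k$ of finite codimension, and fix a large $k$. Both $S_0^{-1}-I$ and $S_k-\frac12I$ have finite rank, so $\|A_0\|_e\le1$ and $\|B_k\|_e\le\frac12$. Put $C=B_kA_0$ in the left case and $C=A_0B_k$ in the right case. Then $C\in\mathcal C$, and $\|Cv-v\|\le4\varepsilon$ by \eqref{good}.

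Now we define $K_j\in\fA$ with $\|K_j\|_e\le2^{-j}$, starting from $K_0=I$. Given $K_j$, take $F$ of finite rank with $\|K_j-F\|\le2^{1-j}$, and then $C\in\mathcal C$ with
\[
\|(C-I)F\|\le2^{-j},\qquad \|(C-I)K_jx\|\le2^{-j-1}\delta .
\]
Put $K_{j+1}=CK_j$. Then $\|K_{j+1}-K_j\|\le2^{-j}+10\cdot2^{1-j}$. Hence $K_j$ converges in norm, and the limit $K$ has the required properties.
\end{proof}

\begin{theorem}\label{trans}
If a weakly closed unital transitive subalgebra $\fA$ of $\BH$ has the left or the right partial factorization property, then $\fA=\BH$.
\end{theorem}

\begin{proof}
By Lemma \ref{compact}, $\fA$ contains a nonzero compact operator. The only weakly closed unital transitive algebra that contains one is $\BH$ \cite[Theorem 8.23]{rad}.
\end{proof}

\section{Reflexivity of algebras with partial factorization}

We turn to the first part of Question \ref{q}. A nest is a totally ordered set $\NN$ of projections. Our nests are complete: they contain $0$ and $I$ and are closed under arbitrary suprema and infima. For $N\in\NN$, let $N_-$ be the supremum of the members strictly below $N$. The nonzero differences $N-N_-$ are the atoms. A nest is atomic if its atoms sum to $I$, and continuous if it has no atoms.

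We shall often use a standard observation. If $S$ is invertible and both $U^*S$ and $S^{-1}U$ leave a projection $N$ invariant, then
\begin{equation}\label{int}
UN=[SN]U .
\end{equation}
Indeed, $U$ maps $N$ into $[SN]$ and $U^*$ maps $[SN]$ into $N$, so both sides equal $[SN]UN$.

The geometry of two projections was applied to factorization in \cite{bha}. The idea of defeating an intertwiner by moving spectrum away from a countable set of eigenvalues comes from \cite[Lemmas 2.3--2.5]{jj}. In the next lemma the perturbation need not be compact, so it can be given by a formula.

\begin{lemma}\label{two}
Let $M$ and $L$ be projections. Suppose that, for each positive invertible $S$ which is the identity on $M^\perp$, some isometry or co-isometry $U$ satisfies $UM=MU$ and $UL=[SL]U$. Then $ML=LM$.
\end{lemma}

\begin{proof}
Suppose not, and put $X=ML$ and $G=XX^*=MLM$. Then $G-G^2=(M^\perp LM)^*(M^\perp LM)\ne0$. So $Q=\chi_\Delta(G)\ne0$ for some interval $\Delta=[\delta,1-\delta]$ with $0<\delta<\frac12$. As $\HH$ is separable, some $s\in\Delta$ is not an eigenvalue of $G$. Define
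\[
w(t)=\frac{s(1-t)}{(1-s)t}\quad(t\in\Delta),\qquad w(t)=1\quad(t\in[0,1]\setminus\Delta),
\]
and $h(t)=1-t+tw(t)$. The operator $S=w(G)^{1/2}$ is positive and invertible, and it is the identity on $M^\perp$. We have
\[
LS^2L+L^\perp=I+X^*(w(G)-I)X=h(X^*X).
\]
Since $[SL]=SL(LS^2L+L^\perp)^{-1}LS$, it follows that
\[
M[SL]M=SX\,h(X^*X)^{-1}X^*S=g(G),\qquad g(t)=tw(t)/h(t).
\]
By the choice of $w$, we have $g(t)=s$ on $\Delta$ and $g(t)=t$ elsewhere.

The corresponding $U$ satisfies $UG=g(G)U$. Hence $UQ=\chi_\Delta(g(G))U=QU$ and $QUG=sQU$. The second identity gives $(G-s)U^*Q=0$, so $U^*Q=0$. Thus $UQ=QU=0$ with $Q\neq0$, which is impossible for an isometry or a co-isometry.
\end{proof}

The next two lemmas are known; see \cite{bha,js,lar} and \cite[Section 3]{jj}.

\begin{lemma}\label{nest}
$\NN=\Lat\fA$ is a nest.
\end{lemma}

\begin{proof}
Let $M,L\in\Lat\fA$. They commute, by \eqref{int} and Lemma \ref{two}. Suppose that $ML^\perp$ and $LM^\perp$ are both nonzero. By symmetry, we may assume that there is a partial isometry $V$ with $V^*V=ML^\perp$ and $VV^*\le LM^\perp$. Since $V^2=0$, the operator $S=I+V$ is invertible. We have $[SL]=L$, and
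\[
M'=[SM]=ML\oplus\{u+Vu:u\in ML^\perp\HH\}.
\]
Therefore $M'\wedge L^\perp=0$, while $M'L^\perp\ne0$. Let $U$ be an isometry or co-isometry with $U^*S,S^{-1}U\in\fA$. By \eqref{int},
\[
UML^\perp=M'L^\perp U=L^\perp M'U .
\]
This operator has range in $M'\wedge L^\perp$, so it is zero. Then $U$ is neither injective nor surjective, a contradiction.
\end{proof}

\begin{lemma}\label{atomic}
The nest $\NN$ is atomic.
\end{lemma}

\begin{proof}
Let $P$ be the complement of the sum of the atoms, and suppose that $P\ne0$. The restriction of $\NN$ to $P\HH$ is a continuous nest $\NN_c$. Let $S$ be an invertible operator on $P\HH$, extended by the identity on $P^\perp\HH$. For every atom $N-N_-$ we have $[SN]-[SN_-]=N-N_-$. By \eqref{int}, the isometry or co-isometry $U$ associated with $S$ commutes with every atom, and hence with $P$. Restricting to $P\HH$, we see that $\Alg\NN_c$ has the left or the right partial factorization property. So it suffices to reach a contradiction when $\NN$ is continuous and $\fA=\Alg\NN$.

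Apply Lemma \ref{baire} to a unit vector $v\in\HH$ with $\varepsilon=\frac1{100}$, and put $y=S_0\eta$. Then $\|y\|\ge\frac13$: in the right case $y=S_0v$, and in the left case $\|U_0^*y-v\|\le\varepsilon$. The nest $\{[S_0N]:N\in\NN\}$ is continuous. Hence we can choose $N_t\in\NN$ for $0\le t\le1$, with $N_0=0$ and $N_1=I$, so that $M_t=[S_0N_t]$ satisfies $\|M_ty\|^2=t\|y\|^2$.

For $k\ge1$, divide $[0,1]$ into $2^k$ equal intervals. For such an interval $J=[a,c]$, with midpoint $b$, put
\[
p_J=(M_b-M_a)y,\qquad q_J=(M_c-M_b)y .
\]
For fixed $k$, these vectors are orthogonal, have equal norms, and sum to $y$. Let $Z_k$ be the projection onto the span of the $2^k$ vectors $p_J-q_J$. Like the Haar functions, these vectors are orthogonal to $y$ and to those of the other levels. Thus $Z_k\to0$ strongly and $S_k\eta=y$.

Fix a large $k$. Summing over the intervals of level $k$, define projections
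\[
Q=\sum_J(N_b-N_a),\qquad Q_i=\sum_J\bigl([S_iN_b]-[S_iN_a]\bigr)\quad(i=0,k).
\]
By \eqref{int}, $U_iQ=Q_iU_i$. By \eqref{good}, $\|U_k\xi-y\|\le3\varepsilon$ and $\|U_0^*y-\xi\|\le\varepsilon$. Consequently
\begin{equation}\label{close}
\|Q_ky\|\le\|Q\xi\|+3\varepsilon\le\|Q_0y\|+4\varepsilon .
\end{equation}

Clearly $\|Q_0y\|^2=\sum_J\|p_J\|^2=\frac12\|y\|^2$. To compute $\|Q_ky\|$, note that $R=I-\frac12Z_k$ commutes with $M_a$ and sends $p_J$ to $\frac14(3p_J+q_J)$. It is the identity on $Y_J=(M_b-M_a)\ominus\mathbb Cp_J$, and $Y_J\perp y$. Therefore
\[
[S_kN_b]-[S_kN_a]=[RM_b]-M_a=\mathbb C(3p_J+q_J)\oplus Y_J ,
\]
and so
\[
\|Q_ky\|^2=\sum_J\frac{|\langle y,3p_J+q_J\rangle|^2}{\|3p_J+q_J\|^2}=\frac85\sum_J\|p_J\|^2=\frac45\|y\|^2 .
\]
Since $\frac13\bigl(\sqrt{4/5}-\sqrt{1/2}\bigr)>0.06>4\varepsilon$, this contradicts \eqref{close}.
\end{proof}

For $A\in\BH$, put $\Phi(A)=\sum_EEAE$, where $E$ runs over the atoms of $\NN$. The map $\Phi$ is unital and contractive, it is multiplicative on $\Alg\NN\supseteq\fA$, and it preserves the trace of trace class operators. The algebra $\Phi(\fA)$ acts transitively on each atom $E=N-N_-$. Indeed, if $Y\le E$ is invariant under $\Phi(\fA)$, then $N_-+Y\in\Lat\fA=\NN$, so $Y=0$ or $Y=E$. The next proof adapts the familiar minimal rank argument for transitive algebras (cf.\ \cite[Chapter 8]{rad}).

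\begin{lemma}\label{rankone}
For each atom $E$, there is a rank one idempotent $e\in\fA$ with $EeE\ne0$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{split}
EL=LE\qquad\text{for every }L\in\Lat\Phi(\fA).
\end{equation}
To see this, let $S$ be positive, invertible and the identity on $E^\perp$, and let $U$ be an isometry or co-isometry with $U^*S,S^{-1}U\in\fA$. Then $S$ commutes with $\NN$, and by \eqref{int} so does $U$. Thus $U^*S$ and $S^{-1}U$ are fixed by $\Phi$, and so they leave $L$ invariant. Now \eqref{int} and Lemma \ref{two} give \eqref{split}.

By Lemma \ref{compact}, there is a compact $K\in\fA$ with $EKE\ne0$. Lomonosov's lemma, applied on $E\HH$, gives $A\in\fA$ and a nonzero $z\in E\HH$ with $\Phi(AK)z=z$. The compact operator $AK$ has connected resolvent set, so its resolvent takes values in $\fA$. It follows that $1\in\sigma(AK)$, that the corresponding finite rank Riesz idempotent lies in $\fA$, and that its image under $\Phi$ fixes $z$.

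We may therefore choose an idempotent $e\in\fA$ of least finite rank subject to $EeE\ne0$. Let $A\in e\fA e$. The spectral idempotents of $A$ on $e\HH$ lie in $e\fA e$ and sum to $e$. One of them has nonzero compression to $E$, so by minimality it equals $e$. Hence $A-\lambda e$ is nilpotent for some scalar $\lambda$.

Put $f=\Phi(e)$. This idempotent commutes with $E$, and $\rank f=\tr f=\tr e=\rank e$. By the preceding paragraph, each member of the algebra
\[
\mathfrak F=\Phi(e\fA e)|_{f\HH}=f\Phi(\fA)|_{f\HH}
\]
has only one eigenvalue. As $f\HH$ is finite dimensional, we also have $\mathfrak Fu=f[\Phi(\fA)u]$ for every $u\in f\HH$.

Suppose that $fE^\perp\ne0$, and take nonzero vectors $u\in fE\HH$ and $u'\in fE^\perp\HH$. By \eqref{split}, $u\in[\Phi(\fA)(u+u')]$. Hence $F(u+u')=u$ for some $F\in\mathfrak F$. Since $F$ commutes with $E$, we get $Fu=u$ and $Fu'=0$, so $F$ has two eigenvalues, a contradiction.

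Thus $f\HH\subseteq E\HH$. Since $\Phi(\fA)$ is transitive on $E\HH$, we have $\mathfrak Fu=f\HH$ for each nonzero $u\in f\HH$. By Burnside's theorem, $\mathfrak F=\mathcal B(f\HH)$. All its members have only one eigenvalue, so $\rank e=\rank f=1$.
\end{proof}

\begin{theorem}\label{main}
Let $\fA$ be a unital subalgebra of $\BH$ which is closed in the weak operator topology, or merely $\sigma$-weakly closed. If $\fA$ has the left or the right partial factorization property, then $\Lat\fA$ is an atomic nest and $\fA=\Alg\Lat\fA$.
\end{theorem}

\begin{proof}
By Lemmas \ref{nest} and \ref{atomic}, $\NN=\Lat\fA$ is an atomic nest. Let $E=N-N_-$ be an atom. Lemma \ref{rankone} gives $x\otimes y\in\fA$ with $Ex\ne0$ and $Ey\ne0$. Both $[\fA x]$ and $[\fA^*y]^\perp$ belong to $\NN$. The first is not contained in $N_-$, and the second does not contain $N$. Hence $[\fA x]\ge N$ and $[\fA^*y]\ge N_-^\perp\ge E$. Since $A(x\otimes y)B=Ax\otimes B^*y$ and $\fA$ is norm closed,
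\[
u\otimes w\in\fA\qquad\text{for all }u\in N\HH,\ w\in E\HH .
\]

Choose an orthonormal basis $\{w_j\}$ of $\HH$ with each $w_j$ in some atom. If $T\in\Alg\NN$, then $Tw_j\otimes w_j\in\fA$ for every $j$, and $T=\sum_jTw_j\otimes w_j$ in the $\sigma$-weak topology. Thus $T\in\fA$. The inclusion $\fA\subseteq\Alg\NN$ is clear.
\end{proof}

This contains \cite[Theorem 3.1]{jj} and answers Question \ref{q}. Combining it with the theorems of Larson \cite[Theorem 4.7]{lar} and Ji and Sun \cite{js} recalled in the introduction gives the following description.

\begin{corollary}
A $\sigma$-weakly closed unital subalgebra of $\BH$ has the left partial factorization property precisely when it is the algebra of an atomic nest. It has the right partial factorization property, or the factorization property, precisely when it is the algebra of a countable nest.
\end{corollary}

\begin{thebibliography}{99}

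\bibitem{bha} B. V. R. Bhat and M. Kumar, \emph{Lattices of logmodular algebras}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024), 507--537.

\bibitem{con} J. B. Conway, \emph{A Course in Functional Analysis}, 2nd ed., Springer, New York, 1990.

\bibitem{js} G. Ji and X. Sun, \emph{Nests with the partial factorization property}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3275--3281.

\bibitem{jj} F. Jia and G. Ji, \emph{Partial factorization and reflexivity of operator algebras}, arXiv:2609.27479 (2026).

\bibitem{lar} D. R. Larson, \emph{Nest algebras and similarity transformations}, Ann. of Math. (2) \textbf{121} (1985), 409--427.

\bibitem{lom} V. I. Lomonosov, \emph{Invariant subspaces of the family of operators that commute with a completely continuous operator}, Funkcional. Anal. i Prilo\v zen. \textbf{7} (1973), no.~3, 55--56.

\bibitem{oai} OpenAI, \emph{Backward intertwiners and a transitive commutant}, preprint (2026), \texttt{github.com/openai/math}.

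\bibitem{pit} D. R. Pitts, \emph{Factorization problems for nests: factorization methods and characterizations of the universal factorization property}, J. Funct. Anal. \textbf{79} (1988), 57--90.

\bibitem{rad} H. Radjavi and P. Rosenthal, \emph{Invariant Subspaces}, Springer, New York, 1973.

\end{thebibliography}
\end{document}
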